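\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{cite}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Ordinal Reduction from\\ Submodular to Linear Matroid Secretary Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hoefer and Kodric, building on Feldman and Zenklusen, showed that an $\alpha$-competitive ordinal algorithm for the linear matroid secretary problem yields an ordinal algorithm for the submodular problem on the same matroids. Their ratio is $24\alpha(3\alpha+1)$ in general and $8\alpha(\alpha+1)$ for monotone objectives. We give a short, self-contained proof of this theorem. It compares the algorithm and the optimum to a single maximum-weight independent set, and it passes from linear to submodular values by a telescoping sum. The same argument covers both cases and lowers the ratios to $8\alpha(4\alpha+1)$ and $4\alpha(2\alpha+1)$.
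\end{abstract}


\section{Introduction}

In the secretary problem, $n$ applicants are seen in random order, and each must be hired or dismissed on the spot. A simple stopping rule hires the best one with probability at least $1/e$~\cite{Dynkin63}. The rule compares applicants but never uses their values. In the matroid secretary problem~\cite{BabaioffIK07}, we may hire any independent set of a matroid. Its value is either a sum of weights or, more generally, given by a submodular function.

Hoefer and Kodric~\cite{HoeferK17} asked how well such problems can be solved by comparisons alone. This is the \emph{ordinal model}. Their Theorem~1 is a general reduction: if a class of matroids admits an $\alpha$-competitive ordinal algorithm for linear objectives, then it admits an ordinal algorithm for submodular objectives with ratio $24\alpha(3\alpha+1)$, and with ratio $8\alpha(\alpha+1)$ in the monotone case. They prove it by showing that a reduction of Feldman and Zenklusen~\cite{FeldmanZ15} can be carried out ordinally, and they import the guarantee from that paper. This theorem is our subject. The other theorems of~\cite{HoeferK17} do not depend on it, and we do not revisit them.

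\subsection{Our Contribution}

We prove the theorem from first principles, with ratios $8\alpha(4\alpha+1)$ and $4\alpha(2\alpha+1)$. The algorithm is essentially that of~\cite{FeldmanZ15,HoeferK17}. It builds a greedy solution $M$ on a sample, uses it to define weights $w$, and lets the linear algorithm choose from a thinned set $N$ of later elements. Our contribution is the analysis.

The analysis in~\cite{FeldmanZ15} has three stages, for $M$, for $N$, and for the output. Each stage tracks both $w$ and a second submodular function, the convolution $f_w(S)=\min_{T\subseteq S}\{f(T)+w(S\setminus T)\}$ of $w$ with the objective $f$. The proof needs an approximation guarantee for submodular greedy on a random sample, and a key lemma showing that $N$ contains a heavy independent set. The monotone case is a separate variant.

Two observations replace these steps. First, we let greedy visit and weigh \emph{every} element, including those it cannot add. Let $B$ be the maximum-weight independent set that remains once the thinned-out elements are deleted. Then $B$ outweighs both $M$ and the surviving part of the optimum, and $B\cap N$ is the required heavy independent subset of $N$. No exchange or charging argument is needed. Second, marginal values taken along $M\cup N$ underestimate the value of every subset of $N$, and they telescope. This removes the convolution. As a by-product, the order of the visits is the ranking that the linear algorithm needs, so the online implementation and the analysis use the same procedure.


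\section{Preliminaries and Related Work}

Let $\calM=(E,\calS)$ be a matroid whose $n$ elements arrive in uniformly random order. An algorithm knows $n$ and can test sets of arrived elements for independence. It decides irrevocably about each element on arrival and must accept an independent set $A$. It is \emph{$\alpha$-competitive}, where $\alpha\ge1$, if $\Ex[f(A)]\ge f(S^*)/\alpha$ for an optimal independent set $S^*$. We write $S+u=S\cup\{u\}$ and $f(u\mid S)=f(S+u)-f(S)$. For $x\colon E\to\mathbb{R}$, we write $x(S)=\sum_{u\in S}x(u)$.

We use the two ordinal problems of~\cite{HoeferK17}. In the \emph{linear} problem (MSPO), $f$ is a sum of non-negative weights. The instance includes a strict total order consistent with the weights, and the algorithm sees only its restriction to the arrived elements. In the \emph{submodular} problem (SMSPO), $f$ is submodular, $f(\emptyset)=0$, and, as in~\cite{FeldmanZ15}, $f$ is non-negative. For each $S\subseteq E$, the instance includes a strict total order $\succ_S$ on $E$ such that $u\succ_S u'$ implies $f(u\mid S)\ge f(u'\mid S)$. Given a set $S$ of arrived elements, an oracle returns the restriction of $\succ_S$ to all arrived elements. These include the elements of $S$, whose marginal value is $0$.

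We need two standard facts. The first is the optimality of the \emph{matroid greedy algorithm}~\cite{Edmonds71}: if a set $Y\subseteq E$ is listed by non-increasing real weight, then the elements that have positive weight and are not spanned by their predecessors form a maximum-weight independent subset of $Y$. The second is needed only for non-monotone $f$. Its short proof is repeated in the Appendix.

\begin{lemma}[Buchbinder et al.~\cite{BuchbinderFNS14}]\label{lem:sampling}
Let $f$ be non-negative and submodular, and let $S\subseteq E$. If a random set $R$ contains each element with probability at most $q$, then $\Ex[f(S\cup R)]\ge(1-q)f(S)$.
\end{lemma}

\subsection{Related Work}

Revealing the sample in the order in which greedy inspects the elements is a technique of Dimitrov and Plaxton~\cite{DimitrovP12} and Korula and P\'al~\cite{KorulaP09}. Ma, Tang, and Wang~\cite{MaTW13} brought it to submodular objectives. The greedy weights, the identity in our Lemma~\ref{lem:coin}, and the idea of comparing $f(M\cup N)$ with $f(M)$ appear in their work. From Feldman and Zenklusen~\cite{FeldmanZ15} we take the algorithm and its rationale: thinning with probability $p$ leaves a gain of order $p/\alpha$ against a loss of order $p^2$. In Lemma~\ref{lem:benchmark}, optimal elements that greedy keeps pay for those that are discarded. This idea comes from the analysis of sample greedy by Feldman, Harshaw, and Karbasi~\cite{FeldmanHK17}.

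Ordinal algorithms for the linear problem were developed further by Soto, Turkieltaub, and Verdugo~\cite{SotoTV18}. Singla~\cite{Singla26} recently obtained a constant ratio for all matroids, and the optimal ratio $e$ is now known~\cite{AbdiBHHMS26}. Two later papers give constants for submodular objectives that are much smaller than ours; both are stated for a value oracle. Joyce~\cite{Joyce26} obtains $8.699$ for monotone objectives, using the exact output distribution of a particular linear algorithm. His analysis also has three labels and a span test made before a label is revealed. It continues with a rank charging argument, an exchange invariant, and two potential functions. Abdi et al.~\cite{AbdiBHM26} obtain a $0.28121$ fraction of the optimum for all non-negative submodular objectives. We use none of these results.


\section{Submodular Matroids}

\subsection{The Reduction}

Let Linear be an algorithm for MSPO that is $\alpha$-competitive on $\calM$, and let $p\in(0,1]$. Algorithm~\ref{alg:scan} is submodular greedy on a sample $L$, except that it also visits the elements outside $L$. Algorithm~\ref{alg:online} uses it to rank the elements for Linear. The sample is mixed back into the input of Linear, so Linear runs on $\calM$ itself. If Linear needs advance knowledge of the matroid, the reduction assumes the same knowledge.

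\begin{algorithm}[ht]
\caption{Scan$(X)$}\label{alg:scan}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{a set $X$ that contains the sample $L$}
\Output{an order of visits and a set of candidates}
\BlankLine
$M\leftarrow\emptyset$\;
\While{$X$ has an unvisited element}{
  Visit the unvisited element $u\in X$ that is largest in $\succ_M$\;
  \If{$M+u\in\calS$ and $u\succ_M m$ for all $m\in M$}{
    Mark $u$ as a \emph{candidate}\;
    \textbf{if} $u\in L$ \textbf{then} add $u$ to $M$\;
  }
}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Ordinal reduction, after~\cite{FeldmanZ15,HoeferK17}}\label{alg:online}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{$n=|E|$ and a probability $p$}
\Output{the set $A$ of accepted elements}
\BlankLine
Reject the first $\mathrm{Binom}(n,1/2)$ elements, label them \emph{sample}, and call their set $L$\;
Assign the elements of $L$ to distinct positions in $\{1,\dots,n\}$, uniformly at random\;
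\For{$t=1,\dots,n$}{
  \eIf{an element of $L$ has position $t$}{
    Let $u$ be this element\;
  }{
    Let $u$ be the next arrival; label it \emph{active} with probability $p$ and \emph{idle} otherwise\;
  }
  Run Scan on the set of arrived elements\;
  Rank the active candidates above all other elements, and each group in order of visit\;
  Pass $u$ to Linear, with this ranking restricted to the elements passed so far\;
  \textbf{if} Linear accepts $u$ and $u$ is an active candidate \textbf{then} accept $u$\;
}
\end{algorithm}

Both algorithms use only the ordinal oracle and independence tests on arrived elements. Since $L$ is a uniformly random subset of $E$, the labels are independent. Each element is sample, active, or idle with probability $\frac12$, $\frac p2$, and $\frac{1-p}2$, respectively.

From now on, all notation refers to Scan$(E)$, whose run is determined by $L$. Let $M$, $N$, and $D$ be the sets of sample, active, and idle \emph{candidates}. Thus $M$ is the final greedy solution. For $Y\subseteq E$, let $Y_u$ be the set of elements of $Y$ visited before $u$. For the analysis, we give every $u\in E$ the weight
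\[
w(u)=f(u\mid M_u)\enspace.
\]
These weights have three immediate properties.
\begin{enumerate}
\item[(W1)] They are non-increasing along the scan. Indeed, if $u$ is visited before $u'$, then $f(u\mid M_u)\ge f(u'\mid M_u)\ge f(u'\mid M_{u'})$.
\item[(W2)] Candidates have non-negative weight, and $u$ is a candidate whenever $w(u)>0$ and $M_u+u\in\calS$. Indeed, Scan compares $u$ with the elements of $M_u$, which have marginal value $0$. If $M_u=\emptyset$, then $w(u)=f(\{u\})\ge0$.
\item[(W3)] We have $w(M)=f(M)$, by telescoping.
\end{enumerate}

\begin{lemma}\label{lem:linear}
The output $A$ is an independent subset of $N$. For any fixed labels and any independent set $I\subseteq N$, the conditional expectation of $w(A)$ is at least $w(I)/\alpha$.
\end{lemma}

\begin{proof}
A visit to an element outside $L$ does not change the greedy solution. Hence, for $L\subseteq X\subseteq E$, Scan$(X)$ is just Scan$(E)$ with the visits to $E\setminus X$ omitted, and the two runs mark the same elements of $X$. For fixed labels, the rankings shown to Linear are therefore restrictions of one fixed order on $E$. By (W1) and (W2), this order is consistent with the non-negative weights that equal $w$ on $N$ and $0$ elsewhere.

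Given the labels, $E\setminus L$ arrives in uniformly random order and $L$ is inserted at uniformly random positions. So Linear receives $E$ in uniformly random order. Its output $Q$ is independent and satisfies $\Ex[w(Q\cap N)]\ge w(I)/\alpha$. Finally, $A=Q\cap N$.
\end{proof}

\subsection{The Competitive Ratio}

Let $u_1,\dots,u_n$ be the order of the visits. We call a random function $x\colon E\to\mathbb{R}$ \emph{predictable} if, for each $i$, the value $x(u_i)$ is determined by the labels of $u_1,\dots,u_{i-1}$. For example, $w$ is predictable.

\begin{lemma}\label{lem:coin}
If $x$ is predictable, then $\Ex[x(N)]=p\,\Ex[x(M)]$ and $\Ex[x(D)]=(1-p)\,\Ex[x(M)]$.
\end{lemma}

\begin{proof}
Condition on the labels of $u_1,\dots,u_{i-1}$. This fixes $u_i$, the value $x(u_i)$, and whether $u_i$ is a candidate, but it reveals nothing about the label of $u_i$. A candidate $u_i$ therefore joins $M$, $N$, or $D$ with probabilities in the proportion $1:p:1-p$. Take expectations and sum over $i$.
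\end{proof}

Let $B$ be the output of the matroid greedy algorithm on $E\setminus D$, with weights $w$ and in the order of the visits. By (W1), it is a maximum-weight independent subset of $E\setminus D$. In particular,
\begin{equation}\label{eq:B}
w(B)\ge w(M)=f(M)\qquad\text{and}\qquad w(B)\ge w(S^*\setminus D)\enspace.
\end{equation}
We compare first the optimum and then the algorithm to $B$.

\begin{lemma}\label{lem:benchmark}
$\Ex[f(S^*\cup M)]\le 2\,\Ex[w(B)]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:coin} to the function that equals $w$ on $S^*$ and $0$ elsewhere. Since $w\ge0$ on $M$, we get $\Ex[w(S^*\cap D)]\le\Ex[w(S^*\cap M)]$. Using submodularity, then this inequality, and then~\eqref{eq:B},
\[
\Ex[f(S^*\cup M)]\le\Ex[f(M)+w(S^*\setminus M)]\le\Ex[f(M)+w(S^*\setminus D)]\le2\,\Ex[w(B)]\enspace.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:output}
$\displaystyle \Ex[f(A)]\ge\frac{p}{1+p}\,\Ex\left[\frac{w(B)}{\alpha}-(1+p)f(M)+f(M\cup N)\right]$.
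\end{lemma}

\begin{proof}
Define the predictable functions
\[
v(u)=f(u\mid M_u\cup N_u)\enspace,\qquad
b(u)=\begin{cases}
w(u)&\text{if $w(u)>0$ and $(E\setminus D)_u$ does not span $u$,}\\
0&\text{otherwise.}
\end{cases}
\]
By definition, $B=\{u\in E\setminus D: b(u)>0\}$. Since $M_u\subseteq(E\setminus D)_u$, property (W2) shows that every element of $B$ is a candidate. Hence $B\subseteq M\cup N$, and
\[
b(N)=w(B\cap N)\enspace,\qquad b(M\cup N)=w(B)\enspace,\qquad v(M\cup N)=f(M\cup N)\enspace,
\]
where the last sum telescopes. Both $M_u$ and $A_u$ are subsets of $M_u\cup N_u$, so submodularity gives $v(u)\le w(u)$ and $v(u)\le f(u\mid A_u)$. As $A\subseteq N$, it follows that
\[
f(A)=\sum_{u\in A}f(u\mid A_u)\ge v(A)\ge w(A)-\big(w(N)-v(N)\big)\enspace.
\]
Now put $x=b/\alpha-w+v$. Lemma~\ref{lem:linear} with $I=B\cap N$, followed by Lemma~\ref{lem:coin}, yields
\[
\Ex[f(A)]\ge\Ex[x(N)]=\frac{p}{1+p}\,\Ex[x(M\cup N)]
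=\frac{p}{1+p}\,\Ex\left[\frac{w(B)}{\alpha}-w(M\cup N)+f(M\cup N)\right]\enspace.
\]
Finally, $\Ex[w(M\cup N)]=(1+p)\,\Ex[f(M)]$ by Lemma~\ref{lem:coin} and (W3).
\end{proof}

\begin{theorem}\label{thm:main}
Let Linear be any $\alpha$-competitive algorithm for MSPO on a class of matroids. On the same class, Algorithm~\ref{alg:online} with $p=1/(4\alpha)$ is $8\alpha(4\alpha+1)$-competitive for SMSPO. With $p=1/(2\alpha)$, it is $4\alpha(2\alpha+1)$-competitive for monotone $f$.
\end{theorem}

\begin{proof}
Put $c=2$ in the general case and $c=1$ in the monotone case, so that $p=1/(2c\alpha)$. We have
\begin{equation}\label{eq:c}
\Ex[f(S^*\cup M)]\ge\frac{f(S^*)}{c}\qquad\text{and}\qquad
\Ex[f(M\cup N)]\ge\big(1-(c-1)p\big)\,\Ex[f(M)]\enspace.
\end{equation}
For $c=1$, both inequalities follow from monotonicity. For $c=2$, they follow from Lemma~\ref{lem:sampling}. In the first, $M\subseteq L$ contains each element with probability at most $1/2$. In the second, we condition on $L$. Then $M$ is fixed, and $N$ contains each element with probability at most $p$.

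Insert the second inequality of~\eqref{eq:c} into Lemma~\ref{lem:output} and use $f(M)\le w(B)$. Then apply Lemma~\ref{lem:benchmark} and the first inequality of~\eqref{eq:c}:
\[
\Ex[f(A)]\ge\frac{p}{1+p}\left(\frac1\alpha-cp\right)\Ex[w(B)]
=\frac{\Ex[w(B)]}{2\alpha(2c\alpha+1)}
\ge\frac{f(S^*)}{4c\alpha(2c\alpha+1)}\enspace.\qedhere
\]
\end{proof}

Since $8\alpha(4\alpha+1)<24\alpha(3\alpha+1)$ and $4\alpha(2\alpha+1)<8\alpha(\alpha+1)$, this implies both parts of Theorem~1 of~\cite{HoeferK17}.


\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:sampling}}

The argument is that of~\cite{BuchbinderFNS14}. List $E\setminus S$ as $e_1,\dots,e_k$ so that the probabilities $q_i=\Pr[e_i\in R]$ are non-increasing. Put $q_0=1$, $q_{k+1}=0$, and $S_i=S\cup\{e_1,\dots,e_i\}$. By submodularity,
\[
f(S\cup R)\ge f(S_0)+\sum_{i\,:\,e_i\in R}\big(f(S_i)-f(S_{i-1})\big)\enspace.
\]
The right-hand side has expectation $\sum_{i=0}^k(q_i-q_{i+1})f(S_i)$. Every term of this sum is non-negative, and the term for $i=0$ is at least $(1-q)f(S)$.\qed

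\end{document}
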